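\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conj}[prop]{Conjecture}

\title{The general Ewald conjecture holds for smooth polytopes with long edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a smooth lattice $n$-polytope with the origin in its interior. Extending a conjecture of Ewald, Nill conjectured that $P\cap -P$ contains a lattice basis. We prove this when the edge lengths of $P$ exceed an explicit bound of order $n^{3/2}\sqrt{\log n}$, and when $P$ has at most $n+3$ facets. Under a weaker hypothesis, which does not involve $n$, we prove that the lattice points of $P\cap -P$ generate the lattice. The conjectures themselves remain open.
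\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Smooth toric Fano varieties correspond to smooth reflexive polytopes, also called monotone polytopes. For a polytope $P$ with lattice $M$, the elements of
$$\cE(P)=P\cap -P\cap M$$
are called \emph{Ewald points}. They enter the study of Frobenius splittings of toric varieties (cf. \cite{Pay}) and of Lagrangian tori in toric manifolds (cf. \cite{McD,Bre}).

In 1988, Ewald stated the following conjecture for monotone polytopes \cite{Ewa}. In 2009, Nill extended it to all smooth polytopes (cf. \cite{CPS}).

\begin{conj}\label{c1.1}\emph{(General Ewald conjecture)}\\
If $P$ is a smooth lattice polytope with the origin in its interior, then $\cE(P)$ contains a basis of $M$.
\end{conj}

The following cases are in the literature. For monotone polytopes, \O bro checked the conjecture up to dimension $7$ \cite{Obr}. Crespo, Pelayo and Santos proved it for deeply monotone polytopes and studied its behavior in bundles \cite{CPS}. Tu proved it when the facet normals form a unimodular configuration \cite{Tu1}, and found a nonzero Ewald point when they do so after two normals are removed \cite{Tu2}. Without monotonicity, \cite{CPS} treats polygons, three dimensional polytopes with the origin next to an edge, and deeply smooth polytopes with the origin next to a vertex.

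We do not prove Conjecture \ref{c1.1} in full. We prove it for two classes in which the dimension and the position of the origin are arbitrary. In the first class the normal fan is arbitrary too.

\begin{defi}\label{d1.2}
Let $c>0$. A smooth lattice polytope is \emph{$c$-thick} if each of its faces that is a simplex, of dimension $d\ge 1$, has edges of lattice length at least $cd$.
\end{defi}

A smooth $n$-polytope is $c$-thick if all its edges have length at least $cn$. If it has no triangular faces, length $c$ suffices. We put
$$\gamma(n)=2+\sqrt{2n\log(2n^2+2n)}.$$

\begin{theo}\label{t1.3}
Let $P$ be a smooth lattice $n$-polytope with the origin in its interior.\\
(1) If $P$ is $2$-thick, then $\cE(P)$ generates $M$.\\
(2) If $P$ is $\gamma(n)$-thick, then $\cE(P)$ contains a basis of $M$.\\
(3) If $P$ has at most $n+3$ facets, then $\cE(P)$ contains a basis of $M$.
\end{theo}

Part (2) is analogous to Gubeladze's theorem that polytopes with long edges are normal \cite{Gub}. Part (3) gives Ewald's original conjecture for Picard number at most $3$ in every dimension. In \S\ref{s5} we obtain further monotone cases from (2), and we verify one consequence of Conjecture \ref{c1.1} for all smooth polytopes: $P\cap -P$ has lattice width at least $2$.

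The main tool for (1) and (2) is a covering theorem. Any Minkowski average of unimodular parallelepipeds covers space under lattice translations (Theorem \ref{t4.1}). We prove this with Nadel vanishing and apply it to parallelepipeds at the corners of $P$. Such corner parallelepipeds were brought into this problem in \cite{CPS}, where they define the deeply smooth polytopes.

\medskip
\noindent\textbf{Notation}. We write $M\cong\ZZ^n$ for the lattice, $N$ for its dual, and
$$P=\{u\in M_\RR : y_j(u):=\langle u,v_j\rangle+k_j\ge 0,\ 1\le j\le m\},$$
where the $v_j\in N$ are the primitive inner facet normals and the $k_j$ are positive integers. Thus
$$K:=P\cap -P=\{u: |\langle u,v_j\rangle|\le k_j \text{ for all } j\}.$$
For a vertex $p$ let $\sigma(p)=\{j: y_j(p)=0\}$. Smoothness means that $\{v_i\}_{i\in\sigma(p)}$ is a basis of $N$. Its dual basis $\{g_{p,i}\}_{i\in\sigma(p)}$ consists of the primitive edge vectors at $p$. Varieties are complex and logarithms are natural.

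\section{Preliminaries}\label{s2}

This section lists the results that we quote.

\subsection{Primitive relations}\label{s2.1}

Our reference for toric geometry is \cite{CLS}. Let $X$ be the smooth projective toric variety of $P$, with invariant prime divisors $D_j$. The divisor $\sum k_jD_j$ is ample.

We call a set of indices a \emph{cone} if the corresponding facets have a common point. A minimal set $B$ that is not a cone is a \emph{primitive collection}. Its \emph{primitive relation} is
\begin{equation}\label{e2.1}
\sum_{j\in B}v_j=\sum_{i\in I}c_iv_i,
\end{equation}
where $I$ is a cone disjoint from $B$ and the $c_i$ are positive integers. This relation is the class of an effective curve, on which $\sum a_jD_j$ has degree $\sum_Ba_j-\sum_Ic_ia_i$. In particular,
\begin{equation}\label{e2.2}
\ell(B):=\sum_{j\in B}k_j-\sum_{i\in I}c_ik_i>0.
\end{equation}

\begin{theo}\label{t2.1}\cite{Rei,Cas}
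The Mori cone of $X$ is polyhedral, and each extremal ray is generated by a primitive relation \eqref{e2.1} with the following property. If $\tau\supset I$ is a cone disjoint from $B$, then $\tau\cup B\setminus\{j\}$ is a cone for every $j\in B$.
\end{theo}

\begin{theo}\label{t2.2}\cite{Kle}, \cite[\S\S4--6]{Bat}
If $m\le n+3$, then one of the following holds.\\
(a) The primitive collections form a partition $B_1,\dots,B_{m-n}$ of the indices, ordered so that the right side of the relation of $B_s$ involves only $B_1\cup\dots\cup B_{s-1}$.\\
(b) We have $m=n+3$, and the indices are partitioned into nonempty sets $A_0,\dots,A_4$. Writing $v(A)=\sum_{j\in A}v_j$, the primitive relations are
\begin{gather*}
v(A_0)+v(A_1)=R(v)+v(A_3),\qquad v(A_1)+v(A_2)=v(A_4),\\
v(A_2)+v(A_3)=0,\qquad v(A_3)+v(A_4)=v(A_1),\qquad v(A_4)+v(A_0)=R(v),
\end{gather*}
where $R(v)=\sum_{j\in A_2\cup A_3}b_jv_j$ for some integers $b_j\ge0$.
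\end{theo}

\subsection{Multiplier ideals}\label{s2.2}

Let $\Delta$ be an effective $\QQ$-divisor on a smooth projective variety $Y$, with multiplier ideal $\cJ(\Delta)$. This ideal is trivial exactly where $(Y,\Delta)$ is klt.

\begin{theo}\label{t2.3}\cite[Example 9.2.29, Proposition 9.3.2, Theorem 9.4.8]{Laz}\\
(1) If $G$ is a general member of a linear system and $0\le t<1$ is rational, then $\cJ(\Delta+tG)=\cJ(\Delta)$ away from the base locus.\\
(2) If $\mathrm{mult}_x\Delta\ge\dim Y$, then $\cJ(\Delta)$ is nontrivial at $x$.\\
(3) (Nadel vanishing) If $L$ is an integral divisor and $L-\Delta$ is ample, then $H^1(Y,\cO_Y(K_Y+L)\otimes\cJ(\Delta))=0$.
\end{theo}

\subsection{Hoeffding's inequality}\label{s2.3}

\begin{theo}\label{t2.4}\cite{Hoe}
Let $\xi_1,\dots,\xi_s$ be independent random variables of mean zero, each with values in an interval of length at most $1$. Then $|\sum\xi_l|\ge t$ has probability at most $2e^{-2t^2/s}$ for every $t>0$.
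\end{theo}

\section{Polytopes with few facets}\label{s3}

In this section we prove Theorem \ref{t1.3} (3).

The $v_j$ generate $N$. So $u\mapsto(\langle u,v_j\rangle)_j$ identifies $M$ with the set of $a\in\ZZ^m$ that satisfy every linear relation among the $v_j$, and $\cE(P)$ is the subset where $|a_j|\le k_j$ for all $j$. We write $a(A)$, $k(A)$, $R(a)$ and $R(k)$ in analogy with Theorem \ref{t2.2}. Two observations will be used for a set $A$ of indices.
\begin{itemize}
\item[(i)] Every integer of absolute value at most $k(A)$ equals $a(A)$ for some integers $a_j$ with $|a_j|\le k_j$.
\item[(ii)] The lattice $\{a\in\ZZ^A: a(A)=0\}$ has a basis of vectors $e_i-e_j$. We call these \emph{roots}. They satisfy the bounds because all $k_j\ge 1$.
\end{itemize}

\subsection{Disjoint primitive collections}

In case (a), $M$ is defined by $m-n$ equations
$$a(B_s)=\sum_{i\in B_1\cup\dots\cup B_{s-1}}c_{s,i}\,a_i,\qquad c_{s,i}\ge0.$$
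If $|a_i|\le k_i$ on $B_1\cup\dots\cup B_{s-1}$, the right side has absolute value less than $k(B_s)$ by \eqref{e2.2}. By (i), the $s$-th equation can then be solved within the bounds.

Fix $s$ and a root on $B_s$. Put zeros on the earlier blocks and solve the later equations in order. This gives an Ewald point. Let $s$ vary, and let the root run through a basis as in (ii). The resulting points lift bases of the successive quotients of the filtration of $M$ by vanishing on the first blocks. Hence they form a basis of $M$.

\subsection{Five primitive collections}

In case (b), $M$ is defined by
\begin{gather*}
a(A_2)+a(A_3)=0,\qquad a(A_4)=a(A_1)-a(A_3),\\
a(A_0)=R(a)+a(A_3)-a(A_1).
\end{gather*}
Project $M$ to the coordinates in $A_2\cup A_3$. The kernel is given by $a(A_4)=a(A_1)=-a(A_0)$. It has a basis consisting of roots on $A_0$, $A_1$ and $A_4$, together with one vector $e_{j_1}+e_{j_4}-e_{j_0}$ where $j_s\in A_s$. These are Ewald points.

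The image is the lattice of vectors on $A_2\cup A_3$ with sum zero. So it suffices to lift each root $a$ on $A_2\cup A_3$ to an Ewald point. By (i), we need an integer $s=a(A_1)$ such that
$$|s|\le k(A_1),\qquad |s-a(A_3)|\le k(A_4),\qquad |s-a(A_3)-R(a)|\le k(A_0).$$
These three intervals meet pairwise. Indeed $|a(A_3)|\le1$, and \eqref{e2.2} gives
\begin{align*}
|R(a)+a(A_3)|&\le R(k)+k(A_3)<k(A_0)+k(A_1),\\
|R(a)|&\le R(k)<k(A_0)+k(A_4).
\end{align*}
Pairwise intersecting intervals with integer endpoints have a common integer point. This proves Theorem \ref{t1.3} (3).

\section{Thick polytopes}\label{s4}

In this section we prove Theorem \ref{t1.3} (1) and (2).

\subsection{A covering theorem}\label{s4.1}

\begin{theo}\label{t4.1}
Let $\mathcal B_1,\dots,\mathcal B_q$ be bases of a lattice $\Lambda$, and let $\lambda_s\ge0$ be real numbers with $\sum\lambda_s=1$. Put
$$Z=\sum_{s=1}^q\lambda_s\sum_{g\in\mathcal B_s}\left[-\tfrac12,\tfrac12\right]g.$$
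Then $Z+\Lambda=\Lambda_\RR$. Moreover, $2Z\cap\Lambda$ generates $\Lambda$.
\end{theo}

The proof uses the standard method of producing adjoint sections from an isolated non-klt point (cf. \cite[\S10.4]{Laz}). Other uses of local positivity in the geometry of numbers appear in \cite{AI,AHN}.

\begin{proof}
We may assume that the rank $r$ of $\Lambda$ is positive. Since $Z=-Z$, the first claim says that $Z+x$ contains a lattice point for every $x\in\Lambda_\RR$. This is a closed condition on $(\lambda,x)$, so we may take $\lambda$ and $x$ rational.

Let $T$ be the torus with character lattice $\Lambda$ and identity $e$. Choose a smooth projective toric compactification $Y$ whose fan refines the arrangement of the hyperplanes $g^\perp$, for $g\in\bigcup\mathcal B_s$. Each character $\chi^g$ extends to a morphism $Y\to\PP^1$. Its fiber $H_g$ over $1$ is linearly equivalent to the nef invariant divisor with polytope $[0,g]$. Therefore
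$$H=\sum_s\lambda_s\sum_{g\in\mathcal B_s}H_g$$
is $\QQ$-linearly equivalent to the nef invariant $\QQ$-divisor $F_0$ with polytope $Z+x$.

For each $s$, the characters in $\mathcal B_s$ are coordinates on $T$. So $\sum_{g\in\mathcal B_s}H_g$ is reduced with simple normal crossings on $T$, and it has multiplicity $r$ at $e$. Discrepancies are affine in the boundary. Hence $(T,H)$ is log canonical, $(T,(1-\delta)H)$ is klt for $0<\delta<1$, and $\mathrm{mult}_eH=r$.

Fix a very ample invariant divisor $A$ with polytope $P_A$. Choose rational numbers with $0<r\delta<\epsilon<1$, and let $G\in|A|$ be a general divisor through $e$. Put
$$F=F_0+\epsilon A,\qquad \Delta=(1-\delta)H+r\delta\,G+(\lceil F\rceil-F).$$
The last summand is supported outside $T$. By Theorem \ref{t2.3} (1) and (2), the zero locus of $\cJ(\Delta)$ meets $T$ exactly in $e$. Thus $e$ is an isolated point of this locus. The divisor
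$$\lceil F\rceil-\Delta\sim_\QQ\delta H+(\epsilon-r\delta)A$$
is ample. By Nadel vanishing, every section of $K_Y+\lceil F\rceil$ on the subscheme defined by $\cJ(\Delta)$ extends to $Y$. So this line bundle has a section that does not vanish at $e$.

Write $F=\sum f_vD_v$, where $v$ runs over the primitive ray generators of the fan of $Y$. Since $K_Y=-\sum D_v$, we obtain a character $u\in\Lambda$ with
$$\langle u,v\rangle\ge1-\lceil f_v\rceil>-f_v\quad\text{for all } v.$$
Thus $u$ lies in the polytope $Z+x+\epsilon P_A$ of $F$. Letting $\epsilon\to0$ gives a lattice point in $Z+x$.

For the second claim, let $\Lambda'$ be the subgroup generated by $2Z\cap\Lambda$. If $Z+u$ meets $Z+u'$ for $u,u'\in\Lambda$, then $u-u'\in\Lambda'$. So the sets $Z+u+\Lambda'$, indexed by $\Lambda/\Lambda'$, form a locally finite partition of $\Lambda_\RR$ into nonempty closed sets. By connectedness $\Lambda'=\Lambda$.
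\end{proof}

\subsection{Corner parallelepipeds}\label{s4.2}

Thickness is a condition on faces. The next lemma turns it into a global containment.

\begin{lemm}\label{l4.2}
If $P$ is $c$-thick, then $p+\sum_{i\in\sigma(p)}[0,c]\,g_{p,i}\subset P$ for every vertex $p$.
\end{lemm}

\begin{proof}
Consider an extremal relation \eqref{e2.1}. Choose a cone $\tau\supset I$ that is maximal among those disjoint from $B$. By Theorem \ref{t2.1}, each $\tau\cup B\setminus\{j\}$ is a cone. It is a maximal cone, because $B$ is not a cone and $\tau$ cannot be enlarged outside $B$.

The face of $P$ indexed by $\tau$ therefore has dimension $|B|-1$, and $\sum_By_j=\ell(B)$ on it. It contains all the vertices of the simplex $\{y_j\ge0,\ j\in B\}$ in its affine span, so it equals this simplex. Its edges have length $\ell(B)$, and thickness gives
$$\ell(B)\ge c(|B|-1).$$

Now take $t_i\in[0,c]$ for $i\in\sigma(p)$, and put $t_j=0$ for the other indices. Since $B\not\subset\sigma(p)$, the $\RR$-divisor $\sum(k_j-t_j)D_j$ has degree at least $\ell(B)-c(|B|-1)\ge0$ on each extremal relation. So it is nef. Its polytope $\{y_j\ge t_j\text{ for all }j\}$ thus contains the point where $y_i=t_i$ for all $i\in\sigma(p)$. That point is $p+\sum t_ig_{p,i}$.
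\end{proof}

\begin{prop}\label{p4.3}
Suppose $P$ is $c$-thick with $c\ge2$, and let $J=\{j:k_j<c/2\}$. There are at most $n+1$ vertices $p$, with weights $\lambda_p>0$ of sum $1$, such that $J\subset\sigma(p)$ for each of them and
$$K\supset\sum_{j\in J}[-1,1]\,\bar g_j+cZ,$$
where
$$\bar g_j=\sum_p\lambda_pg_{p,j},\qquad Z=\sum_p\lambda_p\sum_{i\in\sigma(p)\setminus J}\left[-\tfrac12,\tfrac12\right]g_{p,i}.$$
\end{prop}

\begin{proof}
Put $t_i=\min(k_i,c/2)\ge1$. For each vertex $p$ let
$$q_p=p+\sum_{i\in\sigma(p)}t_ig_{p,i}.$$
Every $w\in N_\RR$ can be written as $\sum_{i\in\sigma(p)}w_iv_i$ with $w_i\ge0$, for some vertex $p$. For this vertex,
$$\langle q_p,w\rangle=\sum w_i(t_i-k_i)\le0.$$
So no linear form is positive on all the $q_p$, and the origin lies in their convex hull. By Carath\'eodory's theorem, $0=\sum\lambda_pq_p$ with at most $n+1$ positive weights of sum $1$.

By Lemma \ref{l4.2}, each $q_p+\sum_i[-t_i,t_i]g_{p,i}$ lies in $P$. Averaging gives
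\begin{equation}\label{e4.1}
\sum_p\lambda_p\sum_{i\in\sigma(p)}[-t_i,t_i]\,g_{p,i}\subset P.
\end{equation}
The left side is centrally symmetric, so it lies in $K$.

Let $j\in J$. If $j\in\sigma(p)$, then $y_j(q_p)=k_j$. If $j\notin\sigma(p)$, then $y_j$ decreases along some edge at $p$, at an integer rate. This edge has length at least $c$, so $y_j(p)\ge c$. The point $q_p$ is the midpoint of $p$ and a point of $P$, and hence $y_j(q_p)\ge c/2>k_j$. But $\sum\lambda_py_j(q_p)=y_j(0)=k_j$. So $j\in\sigma(p)$ for every chosen vertex, and \eqref{e4.1} gives the stated containment.
\end{proof}

\subsection{Proof of Theorem \ref{t1.3} (1) and (2)}\label{s4.3}

For $c=2$ the set $J$ is empty, so $K\supset2Z$. Part (1) follows from Theorem \ref{t4.1}.

For (2), take $c=\gamma(n)$ and put
$$\Lambda=\{u\in M:\langle u,v_j\rangle=0\text{ for all }j\in J\}.$$
For each chosen vertex $p$, the vectors $g_{p,i}$ with $i\in\sigma(p)\setminus J$ form a basis of $\Lambda$. So Theorem \ref{t4.1} applies to $Z$ and $\Lambda$.

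For $j\in J$ we have $\bar g_j\in g_{p,j}+\Lambda_\RR$. Hence $\bar g_j+Z\subset K$ contains a point of $g_{p,j}+\Lambda$. These Ewald points map to a basis of $M/\Lambda$. It remains to find a basis of $\Lambda$ in $cZ$, which we do by randomized rounding.

Let $r\le n$ be the rank of $\Lambda$. By Theorem \ref{t4.1}, there are linearly independent $u_1,\dots,u_r\in2Z\cap\Lambda$. We have $2Z=\Phi([-1,1]^d)$, where $d\le n(n+1)$ and the linear map $\Phi$ sends the standard basis to the vectors $\lambda_pg_{p,i}$. Write $u_l=\Phi(z_l)$ with $z_l\in[-1,1]^d$.

Choose a basis of $\Lambda$ adapted to the flag spanned by the $u_l$. It has the form
$$b_i=\theta_{ii}u_i+\sum_{l<i}\theta_{il}u_l,\qquad 0<\theta_{ii}\le1,\quad 0\le\theta_{il}<1\ \ (l<i).$$
It remains a basis if we change the $\theta_{il}$ with $l<i$ by integers.

Put $t=\sqrt{(n/2)\log(2n^2+2n)}$ and fix $i\ge2$. Let $\eta_l\in\{0,1\}$, for $l<i$, be independent random variables with means $\theta_{il}$. We apply Theorem \ref{t2.4} to each of the $d$ coordinates. The inequality
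$$\Big\|\sum_{l<i}(\theta_{il}-\eta_l)z_l\Big\|_\infty<t$$
then fails with probability at most $2de^{-2t^2/(i-1)}<2de^{-2t^2/n}\le1$. For an outcome in which it holds,
$$b_i-\sum_{l<i}\eta_lu_l\in\Phi\big([-1-t,1+t]^d\big)=(2+2t)Z=cZ.$$
Together with $b_1\in2Z$, these vectors form a basis of $\Lambda$ in $cZ$. This proves (2).

\section{General smooth polytopes}\label{s5}

In this section we impose no condition on the edges or on the number of facets.

\subsection{Passing to monotone polytopes}\label{s5.1}

Repeated wedges make $P$ monotone. This construction is well known (cf. \cite{HM,McD2}). We regard $M$ as a sublattice of $\ZZ^m$ as in \S\ref{s3}, and split the $j$-th coordinate into $k_j$ coordinates:
\begin{align*}
M^\sharp&=\Big\{(b_{j,s})\in\prod_j\ZZ^{k_j}:\Big(\sum_sb_{j,s}\Big)_j\in M\Big\},\\
P^\sharp&=\{b\in M^\sharp_\RR: b_{j,s}\ge-1\text{ for all }j,s\}.
\end{align*}
Let $\pi:M^\sharp\to M$ be the map given by the block sums. Then $\sum_s(b_{j,s}+1)=y_j(\pi b)$.

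A generic linear form on $P^\sharp$ is minimized by placing each of these sums on the cheapest coordinate of its block, and then choosing a vertex $p$ of $P$. At the resulting vertex, all inequalities are tight except one in each block $j\notin\sigma(p)$. The tight coordinates give an isomorphism from $M^\sharp$ onto a standard lattice. So $P^\sharp$ is smooth, and it is reflexive by its definition. It has a copy of $P$ as a face.

\begin{prop}\label{p5.1}
If $\cE(P)$ contains a basis of $M$, then $P^\sharp$ satisfies Ewald's conjecture. In particular this holds when $P$ is $\gamma(n)$-thick. Conversely, if $P^\sharp$ satisfies Ewald's conjecture, then $\cE(P)$ generates $M$.
\end{prop}

\begin{proof}
The Ewald points of $P^\sharp$ are the elements of $M^\sharp$ with entries in $\{0,\pm1\}$. Hence $\pi(\cE(P^\sharp))=\cE(P)$. The map $\pi$ is surjective, and its kernel has a basis of roots, which are Ewald points. Both implications follow.
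\end{proof}

The converse slightly sharpens Nill's observation that Ewald's conjecture forces $\cE(P)$ to span $M_\RR$ (cf. \cite[\S1]{CPS}).

\subsection{Lattice width}\label{s5.2}

If $\cE(P)$ contains a basis, then every nonzero $w\in N$ takes a value at least $1$ on $K$. This consequence holds unconditionally.

\begin{prop}\label{p5.2}
For every smooth lattice polytope $P$ with the origin in its interior, $P\cap-P$ has lattice width at least $2$.
\end{prop}

\begin{proof}
Let $h(w)=\max_{u\in P}\langle u,w\rangle$. By linear programming duality,
$$\max_{u\in K}\langle u,w\rangle=\min_{b\in N_\RR}\big(h(b)+h(b+w)\big).$$
Fix $0\ne w\in N$ and $b\in N_\RR$. The function $\psi(t)=h(b+tw)$ on $[0,1]$ is convex and piecewise linear, with integer slopes. Let $\mu$ be its minimum and $[t_0,t_1]$ its set of minimizers. Then
$$\psi(0)\ge\mu+t_0,\qquad\psi(1)\ge\mu+1-t_1.$$

Since $h$ is affine between $b+t_0w$ and $b+t_1w$, both points lie in one normal cone, generated by a basis $\{-v_i\}_{i\in\sigma(p)}$. On this cone $h(-\sum s_iv_i)=\sum k_is_i\ge\sum s_i$. So both points have $\ell^1$-norm at most $\mu$ in this basis. The nonzero lattice vector $w$ has norm at least $1$, and thus $t_1-t_0\le2\mu$. Therefore $\psi(0)+\psi(1)\ge1$. As $K=-K$, its width in the direction $w$ is at least $2$.
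\end{proof}

\section{Questions and problems}\label{s6}

Small simplex faces are what prevents the argument of \S\ref{s4} from applying to all smooth polytopes. By Lemma \ref{l4.2}, a $1$-thick polytope is deeply smooth in the sense of \cite{CPS}. Our proof needs corner parallelepipeds of twice that size.

\begin{ques}
Does $\cE(P)$ generate $M$ for every deeply smooth $P$ with the origin in its interior?
\end{ques}

The dependence on $n$ in Theorem \ref{t1.3} (2) arises only in passing from generators to a basis. A positive answer to the next question would remove it.

\begin{ques}
Is there an absolute constant $C$ such that $CZ$ contains a basis of $\Lambda$ for every $Z$ as in Theorem \ref{t4.1}?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AI} F. Ambro and A. Ito, \emph{Successive minima of line bundles}, Adv. Math. 365 (2020).

\bibitem{AHN} G. Averkov, J. Hofscheier and B. Nill, \emph{Generalized flatness constants, spanning lattice polytopes, and the Gromov width}, Manuscripta Math. 170 (2023).

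\bibitem{Bat} V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991), 569--585.

\bibitem{Bre} J. Brendel, \emph{Real Lagrangian tori and versal deformations}, J. Symplectic Geom. 21 (2023).

\bibitem{Cas} C. Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003), 99--126.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem{CPS} L. Crespo, \'A. Pelayo and F. Santos, \emph{Ewald's Conjecture and integer points in algebraic and symplectic toric geometry}, arXiv:2310.10366.

\bibitem{Ewa} G. Ewald, \emph{On the classification of toric Fano varieties}, Discrete Comput. Geom. 3 (1988), 49--54.

\bibitem{Gub} J. Gubeladze, \emph{Convex normality of rational polytopes with long edges}, Adv. Math. 230 (2012), 372--389.

\bibitem{HM} C. Haase and I. Melnikov, \emph{The reflexive dimension of a lattice polytope}, Ann. Comb. 10 (2006), 211--217.

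\bibitem{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{Kle} P. Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. 35 (1988), 254--266.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{McD} D. McDuff, \emph{Displacing Lagrangian toric fibers via probes}, arXiv:0904.1686.

\bibitem{McD2} D. McDuff, \emph{The topology of toric symplectic manifolds}, arXiv:1004.3227.

\bibitem{Obr} M. \O bro, \emph{Classification of smooth Fano polytopes}, Ph.D. thesis, University of Aarhus, 2007.

\bibitem{Pay} S. Payne, \emph{Frobenius splittings of toric varieties}, Algebra Number Theory 3 (2009), 107--119.

\bibitem{Rei} M. Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and Geometry II, Birkh\"auser, 1983, 395--418.

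\bibitem{Tu1} B. Tu, \emph{Unimodular smooth Fano polytopes and their relation with Ewald conditions}, arXiv:2409.14678.

\bibitem{Tu2} B. Tu, \emph{Unimodular defect and antipodal lattice points of smooth reflexive polytopes}, arXiv:2610.26125.

\end{thebibliography}

\end{document}
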